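\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large\bf A general no-go theorem for wormhole solutions in the
scalar-Einstein-Gauss-Bonnet $4d$ gravitational model
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study static, spherically symmetric solutions of the
scalar-Einstein-Gauss-Bonnet (sEGB) $4d$ model with an arbitrary potential
$U(\varphi)$ and an arbitrary coupling function $f(\varphi)$. For the
Yilmaz-Rosen and Ellis-Bronnikov metrics it is known that the reconstructed
scalar field cannot be ordinary (non-phantom) everywhere. We prove a no-go
theorem in which the metric is not prescribed: with an ordinary scalar field, the
model has no regular wormhole joining two flat or anti-de Sitter ends. At a flat
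end it is enough that the potential vanishes, or that the coupling function stays
bounded below, or that the metric has a Schwarzschild expansion with nonzero
mass. No stability condition is used. Thus the thin shells of the known numerical
sEGB wormholes cannot be removed by any choice of $f$ and $U$.

We also show that the Janis-Newman-Winicour metric has a non-trivial
reconstruction with a kinetic term of fixed sign exactly when $1/2\le s<1$.
Finally, we prove that the no-go theorem fails if horizons are allowed: for
suitable smooth $f$ and $U$, an ordinary scalar field alone supports
asymptotically flat black bounces and wormholes with de Sitter ends.
\end{abstract}

\section{Introduction}

A static wormhole in general relativity needs matter that violates the null
energy condition \cite{MT}, such as the phantom scalar field of the
Ellis-Bronnikov solution \cite{EB}. In the sEGB model the Gauss-Bonnet term can
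supply this violation, and throats exist with an ordinary scalar field. Kanti,
Kleihaus and Kunz found them numerically for the dilatonic coupling \cite{KKK}.
Other couplings and potentials were treated in \cite{Ant,Iba}.

When these solutions are continued behind the throat, they run into
singularities. A second asymptotic region is obtained by cutting the solution and
gluing it to a mirror copy along a thin shell; see \cite{Tan} for a recent
account. Since the model contains two free functions, one may ask whether a
better choice of them gives a wormhole without a shell.

The reconstruction method \cite{NN,EI1,EI2} approaches this question by fixing a
metric and solving for $f$, $U$ and the kinetic function
$h=\varepsilon\dot\varphi^2$. Ernazarov showed that $h$ changes sign in every
non-trivial reconstruction of the massive Ellis-Bronnikov metric \cite{E1} and of
the Yilmaz-Rosen metric \cite{E2}. The latter paper also examines the
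Janis-Newman-Winicour (JNW) metric at $s=2$ and $s=1/2$. These results depend on
integrating the master equation in closed form.

Two broader results are known. Bronnikov and Elizalde \cite{BE} noted that the
Gauss-Bonnet term evades the standard no-go theorems, but excluded wormholes with
$g_{tt}={\rm const}$ for all $f$ and $U$. Evseev and Melichev \cite{EM} excluded
\emph{stable} static, spherically symmetric, asymptotically flat wormholes in
Horndeski theory, which contains the sEGB model. This leaves the existence of the
solutions open.

Here we prove that, with an ordinary scalar field, such solutions do not exist at
all. We build on an idea of Bronnikov, Baleevskikh and Skvortsova \cite{BBS}, who
excluded isotropic fluid wormholes in general relativity by using the difference
of the two pressures. In the sEGB model the corresponding equation contains a
Gauss-Bonnet term of indefinite sign. The new step is to control this term by the
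algebraic identity (\ref{HJ}) and the truncated function (\ref{W}).

Section 2 gives the field equations, and Section 3 defines the class of
wormholes. The no-go theorem is proved in Section 4. Section 5 settles the sign
of $h$ for the Yilmaz-Rosen metric and all JNW metrics together. In Section 6 we
construct regular solutions with horizons. Section 7 contains the conclusions.

\section{The scalar-Einstein-Gauss-Bonnet (sEGB) $4d$ model}

In units $\kappa^2=1$ the action is
\begin{equation}\label{action}
S=\int d^4z\,|g|^{1/2}\Big(\frac R2
-\frac{\varepsilon}{2}g^{MN}\partial_M\varphi\,\partial_N\varphi
-U(\varphi)+f(\varphi){\cal G}\Big),
\end{equation}
where ${\cal G}$ is the Gauss-Bonnet invariant. The field is ordinary if
$\varepsilon=1$ and phantom if $\varepsilon=-1$. Any static, spherically
symmetric configuration can be written in the Buchdahl gauge,
\begin{equation}\label{metric}
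ds^2=-A(u)\,dt^2+\frac{du^2}{A(u)}+r^2(u)\,d\Omega^2,\qquad \varphi=\varphi(u).
\end{equation}
A dot denotes $d/du$, and $f$ and $U$ are regarded as functions of $u$. We put
\begin{equation}\label{defs}
\psi=-8\dot f,\qquad h=\varepsilon\dot\varphi^2,\qquad
p_\parallel=\tfrac12Ah-U,\qquad p_\perp=-\tfrac12Ah-U .
\end{equation}
Here $p_\parallel=T^u_u$ and $p_\perp=T^\theta_\theta$ are the pressures of the
scalar field, without the Gauss-Bonnet contribution. The gravitational equations
are
\begin{align}
2r^2p_\parallel&=\psi\dot A\,(3A\dot r^2-1)+2r\dot r\dot A+2A\dot r^2-2,
\label{uu}\\
2r^2p_\perp&=r\frac{d}{du}\big(\psi A\dot A\dot r\big)
+r^2\ddot A+2r\dot r\dot A+2Ar\ddot r,\label{thth}\\
r^2h&=\dot\psi\,(1-A\dot r^2)-2\ddot r\,(r+\psi A\dot r).\label{kin}
\end{align}
They were derived in \cite{EI2} and are Eqs.~(2.12), (2.15) and (2.21) of
\cite{E2} with $C=r^2$. They hold for either sign of $A$. Where
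$\dot\varphi\ne0$, the scalar field equation follows from them by the Bianchi
identity.

Substituting (\ref{uu})--(\ref{kin}) into $p_\parallel-p_\perp=Ah$ gives the
master equation
\begin{multline}\label{master}
A\big(2-2A\dot r^2+r\dot r\dot A\big)\dot\psi
+\Big[r\frac{d}{du}(A\dot A\dot r)+\dot A(1-3A\dot r^2)
-4A^2\dot r\ddot r\Big]\psi\\
+r^2\ddot A-2A(r\ddot r+\dot r^2)+2=0 .
\end{multline}

\subsection{The case of minimal coupling}

On an interval where $f$ is constant, the equations reduce to
\begin{equation}\label{GR}
h=-\frac{2\ddot r}{r},\qquad
\frac{d}{du}\big(r^4\dot B\big)=-2,\qquad
r^2U=1-\frac{d}{du}\big(Ar\dot r\big),
\end{equation}
where $B=A/r^2$. If this holds everywhere and the field is ordinary, then $r$ is
concave and cannot grow towards both ends. Wormholes and black bounces are then
impossible for every potential and every type of asymptotics \cite{Br01}. When
$\psi\ne0$, Eq.~(\ref{kin}) no longer fixes the sign of $\ddot r$.

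\section{The wormhole spacetime}

We call a configuration \emph{regular and static} on an interval $I$ if $A>0$ and
$r>0$ there, and $A$, $r$, $f$ are $C^1$ functions of $u$ with locally absolutely
continuous derivatives. The field equations are required almost everywhere. This
class contains all $C^2$ solutions with $A,r>0$. It allows integrable divergences
of the curvature, but no thin shells.

An end $u\to+\infty$ is \emph{anti-de Sitter} (AdS) if $\dot r$ and $\dot A/u$
have positive limits. It is \emph{flat} if, after a constant rescaling of $t$ and
$u$,
\begin{equation}\label{flat}
A=1+O(u^{-\gamma}),\qquad \dot r=1+O(u^{-\gamma}),\qquad u\dot A\to0
\end{equation}
for some $\gamma>0$. We call an end \emph{admissible} if it is AdS, or if it is
flat and \emph{at least one} of the following holds:
\begin{itemize}
\item[(i)] $\limsup_{u\to\infty}p_\parallel\ge0$;
\item[(ii)] $f/u^4$ does not tend to $-\infty$;
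\item[(iii)] $\dot A\ge0$ at arbitrarily large values of $u$;
\item[(iv)] $A=1-2M/u+O(u^{-2})$ and $r=u+b+O(u^{-1})$ with $M\ne0$, and both
expansions may be differentiated twice.
\end{itemize}
For an end $u\to-\infty$ we use the same definitions with $u$ replaced by $-u$.
The rescalings at the two ends may differ.

Every asymptotically flat solution in the usual sense has an admissible end.
Indeed, (ii) holds if $\varphi$ tends to a value at which $f$ is continuous. For
an ordinary field $p_\parallel\ge-U$, so (i) holds if $U\to0$, however $f$
behaves. Conditions (iii) and (iv) involve only the metric.

A \emph{wormhole} is a configuration that is regular and static on $\R$ and has
two admissible ends. It need not be symmetric, and it may have any number of
throats.

\subsection{Stress-energy tensor and the pressure condition}

In a static region an ordinary field has $p_\parallel-p_\perp=A\dot\varphi^2$, so
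\begin{equation}\label{pc}
p_\parallel\ge p_\perp .
\end{equation}
Except for case (iv), the proof below uses only (\ref{uu}), (\ref{thth}) and
(\ref{pc}). Equations (\ref{uu}) and (\ref{thth}) hold for any source if
$p_\parallel$ and $p_\perp$ denote its total pressures. Condition (\ref{pc}) is
also satisfied by
\begin{itemize}
\item several fields $\varphi^a(u)$ with a positive semi-definite kinetic matrix;
\item a field with no kinetic term, which describes $R/2+F({\cal G})$ gravity;
\item a perfect fluid with any equation of state;
\item any sum of these sources.
\end{itemize}

\section{The no-go theorem in the sEGB $4d$ gravitational model}

We introduce
\begin{equation}\label{HJw}
H=1+\frac{\psi A\dot r}{r},\qquad J=1+\frac{\psi\dot A}{2},\qquad
w=A\dot r+\frac12\,r\dot AH .
\end{equation}
The functions $H$ and $J$ also occur as coefficients in the action for odd-parity
perturbations \cite{KMS}. We assume nothing about their signs.

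Since $2w=2A\dot r+r\dot A+\psi A\dot A\dot r$, Eqs.~(\ref{thth}) and (\ref{uu})
can be written as
\begin{align}
2r^2p_\perp&=2r\dot w-r\dot r\dot A,\label{th2}\\
2r^2p_\parallel&=6\dot r w-2J-4A\dot r^2-r\dot r\dot A .
\end{align}
Their difference is
\begin{equation}\label{key}
r^4\frac{d}{du}\Big(\frac{w}{r^3}\Big)=r\dot w-3\dot r w
=-J-2A\dot r^2-r^2(p_\parallel-p_\perp).
\end{equation}
Under (\ref{pc}), the only term of unknown sign on the right is $J$. Multiplying
out the definitions (\ref{HJw}), we find
\begin{equation}\label{HJ}
HJ=1+\frac{\psi A\dot r}{r}+\frac{\psi\dot A}{2}H=1+\frac{\psi\,w}{r}.
\end{equation}
Hence $J$ has the sign of $H$ at every zero of $w$. To deal with regions where
$H\le0$, we replace $w$ by the continuous function
\begin{equation}\label{W}
W=A\dot r+\frac12\,r\dot A\,\max(H,0).
\end{equation}

Consider a regular static solution obeying (\ref{pc}), and let $W(u_0)=0$.
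Suppose that $H(u_0)\le0$. Then (\ref{W}) gives $\dot r(u_0)=0$, and (\ref{HJw})
gives $H(u_0)=1$, a contradiction. Therefore $H>0$ and $W=w$ near $u_0$. By
(\ref{HJ}), $J(u_0)=1/H(u_0)>0$, so $J>0$ near $u_0$ as well. The function
$w/r^3$ is locally absolutely continuous, and by (\ref{key}) it is strictly
decreasing near $u_0$. Thus $W$ is positive just to the left of each of its zeros
and negative just to the right.

Now let $W(u_1)\le0$. Then $W<0$ just to the right of $u_1$. If $W$ had a zero
larger than $u_1$, it would approach the first such zero through negative values.
We have just shown that this is impossible, so we have proved the following.

\begin{theorem}\label{T1}
Let a solution of (\ref{uu}), (\ref{thth}) be regular and static on an interval
$I$, with $p_\parallel\ge p_\perp$. If $W(u_1)\le0$ at some $u_1\in I$, then
$W(u)<0$ for all $u>u_1$ in $I$.

In particular, there are no points $u_1<u_2$ in $I$ such that $\dot A\le0$,
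$\dot r\le0$ at $u_1$ and $\dot A\ge0$, $\dot r\ge0$ at $u_2$.
\end{theorem}

The second statement holds because such points would have $W(u_1)\le0\le W(u_2)$.
It is a test on the metric alone: if such points exist, every regular
reconstruction has $h<0$ somewhere between them.

We next show that $W$ cannot stay negative at an admissible end. Suppose that
$W<0$ for all large $u$. Since $A\dot r>0$ there, (\ref{W}) requires
\begin{equation}\label{neg}
H>0,\qquad \dot A<0,\qquad w=W<0 .
\end{equation}
This excludes AdS ends and case (iii).

For the other cases we use the normalization (\ref{flat}); the rescaling only
multiplies $W$ by a positive constant. Inserting $\psi/r=(H-1)/(A\dot r)$ into
(\ref{HJ}) and using (\ref{neg}), we get
\[
J-\frac{w}{A\dot r}=\frac1H\Big(1-\frac{w}{A\dot r}\Big)>0 .
\]
Then (\ref{key}) and (\ref{pc}) give $r\dot w\le3\dot rw-w/(A\dot r)$. Division by
$rw<0$ yields
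\[
\frac{d}{du}\ln|w|\ \ge\ \frac1r\Big(3\dot r-\frac1{A\dot r}\Big)
=\frac{2\dot r}{r}+O(u^{-1-\gamma}).
\]
The remainder is integrable, so $w\le-c\,r^2$ for large $u$, with some $c>0$. From
(\ref{flat}) and (\ref{HJw}) we then have $\psi\dot A=2w\,(1+o(1))$. Together with
(\ref{uu}) and $u\dot A\to0$, this gives
\begin{equation}\label{blow}
p_\parallel=\frac{2w}{r^2}\,(1+o(1))\le-c,\qquad
\frac{\psi}{u^3}\to+\infty .
\end{equation}
The first relation contradicts (i). The second implies $f/u^4\to-\infty$, which
contradicts (ii). In case (iv) the master equation (\ref{master}) reads
\[
\Big(\frac{6M}{u}+O(u^{-2})\Big)\dot\psi
-\Big(\frac{8M}{u^2}+O(u^{-3})\Big)\psi=O(u^{-2}).
\]
Thus $\dot\psi=\big(\frac{4}{3u}+O(u^{-2})\big)\psi+O(u^{-1})$. Variation of
constants gives $\psi=O(u^{4/3})$, which again contradicts (\ref{blow}).

By Theorem \ref{T1}, an admissible end at $u\to+\infty$ therefore forces $W>0$ on
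the whole regular static interval adjoining it. The reflection $u\to-u$ preserves
the equations and reverses the sign of $W$. So an admissible end at $u\to-\infty$
forces $W<0$. These two requirements are incompatible, and we obtain the main
result.

\begin{theorem}[no-go]\label{T2}
For any coupling function $f(\varphi)$ and any potential $U(\varphi)$, the model
(\ref{action}) with $\varepsilon=1$ has no regular static, spherically symmetric
solution joining two admissible (flat or AdS) ends.

The same holds for every source with $p_\parallel\ge p_\perp$, provided each flat
end satisfies one of (i)--(iii).
\end{theorem}

The pressure condition cannot be dropped. A phantom field violates it and gives
the Ellis-Bronnikov wormhole. A radial Maxwell field also violates it, and
charged sEGB wormholes with an ordinary scalar field are known \cite{CSK}.

\subsection{The region behind the throat and thin shells}

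Consider a solution with an ordinary field and one admissible end, at
$u\to+\infty$, as in \cite{KKK,Ant,Iba}. We have shown that $W>0$ as far as the
solution remains regular and static. By (\ref{W}),
\begin{equation}\label{behind}
\dot r\le0\quad\Longrightarrow\quad \dot A>0\ \text{ and }\ H>0 .
\end{equation}
So the gradient of $g_{tt}$ is nonzero at every throat and every equator, and no
such sphere is a surface of smooth reflection symmetry.

If the solution is nevertheless cut and reflected at such a sphere, then $w$
jumps by $r\dot A$. Integrating (\ref{th2}) across the jump gives the total
surface pressure
\begin{equation}
p_\Sigma=\int p_\perp\frac{du}{\sqrt A}=\frac{\dot A}{\sqrt A}>0 .
\end{equation}
Hence the shell cannot consist only of dust and a wall of positive tension. A
negative tension was found on all the numerical backgrounds of \cite{Tan}. By
(\ref{behind}), this sign is forced for all $f$ and $U$.

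\section{The Yilmaz-Rosen and JNW solutions in the sEGB $4d$ gravitational model}

The JNW metric \cite{JNW} with $\mu>0$ and $s>0$ has
\[
A=\Big(1-\frac{2\mu}{su}\Big)^{s},\qquad
r^2=u^2\Big(1-\frac{2\mu}{su}\Big)^{1-s},\qquad u>\frac{2\mu}{s}.
\]
We include the Yilmaz-Rosen metric \cite{Yil}, $A=e^{-2\mu/u}$,
$r=ue^{\mu/u}$, as the case $s=\infty$. These metrics have only one flat end, so
Theorem \ref{T2} does not apply to them, and we compute $h$ directly. Put
\[
\xi=u-\mu-\frac\mu s,\qquad \xi_0=\frac\mu s-\mu,\qquad
\delta=\xi_0(\xi_0+2\mu),\qquad L=3\mu\xi-\delta .
\]
The domain is $\xi>\xi_0$. There $\Delta\equiv Ar^2=\xi^2+2\mu\xi-\delta>0$, and
\begin{equation}\label{rel}
\frac{\dot A}{A}=\frac{2\mu}{\Delta},\quad
\frac{\dot r}{r}=\frac{\xi}{\Delta},\quad
\frac{\ddot r}{r}=-\frac{\delta}{\Delta^2},\quad
\xi L-\mu\Delta=(\xi-\mu)(2\mu\xi-\delta).
\end{equation}
The master equation becomes $\Delta L\dot\psi=2(\xi L-\mu\Delta)\psi$, with the
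solution
\begin{equation}
\psi=\lambda r^2L^{-2/3},\qquad H=1+\lambda\xi L^{-2/3}.
\end{equation}
As in \cite{E2}, we take real cube roots and one constant $\lambda$ on the whole
domain. It is proportional to the constant $C_0$ of that paper. Since
$1-A\dot r^2=(2\mu\xi-\delta)/\Delta$, Eq.~(\ref{kin}) gives
\begin{equation}\label{hJNW}
h=\frac{2}{\Delta^2}\Big(\delta+\frac{\lambda\,\Pi}{L^{5/3}}\Big),\qquad
\Pi=\delta\,\xi L+(\xi-\mu)(2\mu\xi-\delta)^2 .
\end{equation}
The function $L$ is increasing and $L(\xi_0)=\xi_0(\mu-\xi_0)$. This leaves three
cases.

\emph{The case $s<1/2$ or $1<s\le\infty$.} Here $L(\xi_0)<0$, so $L$ vanishes at
an interior point $\xi_*=\delta/(3\mu)\ne0$. By (\ref{rel}),
$\Pi(\xi_*)=\mu^2\xi_*\Delta(\xi_*)\ne0$. For $\lambda\ne0$ the function $h$
tends to infinities of opposite signs on the two sides of $\xi_*$.

\emph{The case $s=1$.} Here $\delta=0$ and $\Pi=4\mu^2\xi^2(\xi-\mu)$. For
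$\lambda\neq0$ the function $h$ changes sign at $u=3\mu$, as found in \cite{EI1}.

\emph{The case $1/2\le s<1$.} Here $\delta>0$ and $L>0$ on the domain, and
$\Pi>0$ for $\xi>\mu$. If $s=1/2$, then $\xi_0=\mu$, so $h>0$ everywhere for
every $\lambda>0$. If $1/2<s<1$, then $L(\xi_0)>0$, so $\Pi L^{-5/3}$ is bounded
on $[\xi_0,\mu]$. Hence $h>0$ everywhere for all sufficiently small $\lambda>0$.

\begin{theorem}\label{T3}
Let $0<s\le\infty$. A reconstruction with $\lambda\ne0$ for which $h$ has a fixed
sign on $u>2\mu/s$ exists if and only if $1/2\le s<1$. In that range the field
can be chosen ordinary everywhere.
\end{theorem}

For $s=\infty$ this is the no-go theorem of \cite{E2}. That paper states the same
conclusion for the JNW metric on $u>0$, without restricting $s$. On the region
outside the singularity it fails for $1/2\le s<1$.

Theorem \ref{T1} also accounts for the phantom region of the Yilmaz-Rosen
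solution. Let $\lambda>0$, so that the field is ordinary at infinity. Just to the
right of $u_*=2\mu/3$ we have $H<0$ and $\dot r<0$, so $W<0$. At the throat
$u=\mu$ we have $W>0$. The field must therefore be phantom somewhere between
these two spheres.

\section{Solutions with horizons in the sEGB $4d$ gravitational model}

We now show that an ordinary field can connect two regions with $r\to\infty$ if
horizons are allowed. It suffices to find smooth functions $A$, $r>0$, $\psi$ and
$h>0$ that satisfy (\ref{kin}), and (\ref{key}) with $p_\parallel-p_\perp=Ah$.
Equation (\ref{uu}) then defines $U$. The field $\varphi=\int\sqrt h\,du$ has a
positive derivative, so $f$ and $U$ are smooth single-valued functions of
$\varphi$.

\medskip\noindent\textbf{Reduced system.}
On an interval where $A=\eta N^2$, with $\eta=\pm1$ and $N>0$, let a prime denote
$d/d\tau=rN\,d/du$. Put
\[
v=N\dot r,\quad \nu=r\dot N,\quad y=\frac{N\psi}{r},\quad \sigma=r^2N^2h,\quad
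q=\frac{\eta w}{N},\quad P=y(1-\eta v^2)-2v .
\]
Then $H=1+\eta yv$, $J=1+\eta y\nu$ and $q=v+\nu H$. Moreover,
\[
N^2\dot\psi=y'+y(v-\nu),\qquad N^2r\ddot r=v'-v\nu,\qquad
r\dot w=\eta(q'+\nu q).
\]
Equations (\ref{kin}) and (\ref{key}) become
\begin{equation}\label{sys}
\begin{aligned}
P'&=\sigma+(\nu-v)(P+2v)-2v(q-v),\\
q'&=-\sigma-\eta-y\nu-2v^2+(3v-\nu)q,
\end{aligned}
\end{equation}
where
\[
y=\frac{P+2v}{1-\eta v^2},\qquad
H=\frac{1+\eta v(v+P)}{1-\eta v^2},\qquad \nu=\frac{q-v}{H}.
\]
The right-hand sides are smooth when $(P,v)$ lies in the open set
\[
{\cal D}=\{1-\eta v^2>0,\quad 1+\eta v(v+P)>0\},
\]
and they contain no derivative of $v$. We may therefore prescribe $v(\tau)$ and
$\sigma(\tau)>0$ and solve (\ref{sys}) for $P$ and $q$. Integration of $r'=vr$,
$N'=\nu N$, $u'=rN$ then gives a solution with an ordinary field.

\medskip\noindent\textbf{The core.}
Suppose we have a smooth reference solution $(\bar P,\bar q,\bar v,\bar\sigma)$
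on $[0,T]$ with
\[
\bar v>0,\qquad\bar\sigma>0,\qquad\bar P(0)=\bar q(0)=0,\qquad\bar P(T)<0 .
\]
Suppose also that ${\cal D}$ contains the curve $(\bar P,\bar v)$ and the segments
\begin{equation}\label{seg}
\{0\}\times[0,\bar v(0)],\qquad
\{\bar P(T)\}\times[-\bar P(T)/2,\ \bar v(T)] .
\end{equation}
Such solutions are given in Sections 6.1 and 6.2. We keep $P(0)=q(0)=0$ and change
$\bar v$, $\bar\sigma$ smoothly in two layers of width $\ell$.
\begin{itemize}
\item On $[0,\ell]$ we take $v$ proportional to $\tau$ and $\sigma$ constant near
$\tau=0$. We keep $0<v\le\bar v$ for $\tau>0$, and keep $\sigma$ within the range
of $\bar\sigma$.
\item On $[T-\ell,T]$ we take $v=(1-\zeta)\bar v-\zeta P/2$, where the smooth
function $\zeta(\tau)\in[0,1]$ equals $0$ near $T-\ell$ and $1$ near $T$.
\end{itemize}
For bounded $q$ and $\sigma$, the right-hand sides of (\ref{sys}) are bounded near
the segments (\ref{seg}), uniformly in $\ell$. For small $\ell$, the functions $P$
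and $q$ therefore change by $O(\ell)$ in each layer, and $(P,v)$ stays in
${\cal D}$. Between the layers, smooth dependence on initial data applies. Hence
the solution exists on $[0,T]$, has $v>0$ for $\tau>0$, and satisfies
$(P,q)=(\bar P,\bar q)+O(\ell)$.

Near $\tau=T$ we have $y=0$, so $f$ is constant there. The final values are
\begin{equation}\label{final}
v_1=-\tfrac12\bar P(T)+O(\ell),\qquad \nu_1=\bar q(T)-v_1+O(\ell).
\end{equation}
System (\ref{sys}) is invariant under $(\tau,P,q,v)\to-(\tau,P,q,v)$. So the
solution extends smoothly to $[-T,T]$ with even $r$, $N$, $h$ and odd $\psi$. We
set $u=0$ at $\tau=0$, where $r$ has a non-degenerate minimum. We fix the
remaining integration constants by $r=N=1$ at $\tau=T$.

\medskip\noindent\textbf{The exterior.}
Let $x=u-u(T)$. For $x\ge0$ we keep $\psi=0$ and solve (\ref{GR}) by prescribing
$r$, as in the inverse method of \cite{BS}. At $x=0$ we have $\dot r=v_1>0$ and
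$\ddot r=-h/2<0$. Let ${\cal R}$ be the set of smooth continuations of $r$ to
$x\ge0$ such that
\[
\dot r>0,\qquad\ddot r<0,\qquad r=ax+b-c/x\ \text{ for large }x,
\]
with constants $a,c>0$ and $b$. This set is convex. To obtain an element, we
continue $\ddot r$ to a negative function that equals $-2c/x^3$ for large $x$ and
satisfies $\int_0^\infty|\ddot r|\,dx<v_1$. Every $r\in{\cal R}$ gives $h>0$, and
$A=r^2B$ is continued smoothly by
\begin{equation}\label{B}
B(x)=\eta+2\int_0^x\frac{x_0-\tilde x}{r^4(\tilde x)}\,d\tilde x,\qquad
x_0=\eta(\nu_1-v_1).
\end{equation}
The limit $B_\infty=B(+\infty)$ is finite. The region $u<0$ is obtained by
reflection.

In terms of $z=1/x$, for large $x$,
\[
\frac{d\varphi}{dz}=-\frac{2\sqrt c}{\sqrt{a+bz-cz^2}},\qquad
\frac{dB}{dz}=\frac{2z(1-x_0z)}{(a+bz-cz^2)^4}.
\]
So $\varphi$ has a finite limit, near which $z$ is an analytic function of
$\varphi$. The potential
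\[
U=r^{-2}-r\dot r\dot B-B(3\dot r^2+r\ddot r)
\]
is analytic at $z=0$, with the value $-3a^2B_\infty$, and $f$ is constant there.
Hence $f$ and $U$ extend to smooth functions of $\varphi\in\R$.

The curvature is built from $\ddot A$, $\dot A\dot r/r$, $A\ddot r/r$ and
$(1-A\dot r^2)/r^2$. These are smooth and have finite limits at both ends, so
they are bounded. At a simple zero of $A$ the metric and the field are smooth in
Eddington-Finkelstein coordinates.

\subsection{$\eta=-1$: a black bounce}

We choose a reference solution with $\bar q=0$ and $H=1/20$. It has
$\nu=-20\bar v$, $y=19/(20\bar v)$ and
\[
\bar P=\frac{19-21\bar v^2}{20\bar v},\qquad \bar\sigma=20-2\bar v^2 .
\]
The second equation of (\ref{sys}) holds identically. The first reads
$\bar P'=(1-399\bar v^2)/20$, that is,
\[
\bar v'=\frac{\bar v^2(399\bar v^2-1)}{19+21\bar v^2}.
\]
We start at $\bar v(0)=\sqrt{19/21}$, where $\bar P=0$. Then $\bar v$ increases
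and reaches $3$ at a finite time $T$. On $[0,T]$ we have $\bar\sigma\ge2$, and
$\bar P(T)=-17/6$. The function $1-v(v+P)$ is concave in $v$ and positive at the
endpoints of both segments (\ref{seg}), so they lie in ${\cal D}$. By
(\ref{final}), $v_1=17/12+O(\ell)$ and $\nu_1=-17/12+O(\ell)$. For small $\ell$,
\begin{equation}\label{open}
x_0=v_1-\nu_1>0,\qquad 1+v_1^2+2v_1\nu_1<0 .
\end{equation}

It remains to arrange $B_\infty=0$. If $\int_0^\infty|\ddot r|\,dx\to0$, then
$r\to1+v_1x$, and dominated convergence in (\ref{B}) gives
\[
B_\infty\to-1+\frac{2x_0}{3v_1}-\frac1{3v_1^2}
=-\frac{1+v_1^2+2v_1\nu_1}{3v_1^2}>0 .
\]
On the other hand, we can let $\dot r$ drop quickly to a small value, so that
$1\le r\le2$ on an arbitrarily long interval $[0,X]$. For large $X$ this gives
\[
B_\infty\le-1+x_0^2-\tfrac1{16}(X-x_0)^2<0 .
\]
The number $B_\infty$ varies continuously along the straight segment joining these
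two elements of ${\cal R}$. It therefore vanishes for some $r\in{\cal R}$.

For this $r$, the function $B$ increases from $-1$ on $(0,x_0)$ and decreases to
$0$ on $(x_0,\infty)$. So it has exactly one zero, which is simple. For large $x$,
\[
A=2r^2\int_x^\infty\frac{\tilde x-x_0}{r^4}\,d\tilde x
=\frac1{a^2}\Big(1-\frac{2M}{r}+O(r^{-2})\Big),\qquad M=\frac{ax_0+b}{3}.
\]
Since $\dot r=a+O(x^{-2})$, the end is flat. The function $r-ax$ increases from
$1$ to $b$, so $b>1$ and $M>0$.

\subsection{$\eta=1$: a wormhole with de Sitter ends}

We take $\bar v=1/2$ and $\bar\sigma=1/10$. At $\tau=0$ we have $y=4/3$, $H=5/3$
and $\nu=-3/10$, so (\ref{sys}) gives $\bar P'=-1/5$ and $\bar q'=-6/5$. For small
$T$, therefore, $-1<\bar P<0$ and $\bar q<0$ on $(0,T]$. The reference curve and
the segments (\ref{seg}) lie in $\{-1<P\le0,\ 0\le v\le1/2\}\subset{\cal D}$.

For small $\ell$, Eq.~(\ref{final}) gives $0<v_1<1/2$ and $x_0<0$. For any
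$r\in{\cal R}$ we then have $\dot B<0$ and $r\le1+v_1x$ on $x\ge0$. Hence
\[
B_\infty\le1-2\int_0^\infty\frac{x\,dx}{(1+v_1x)^4}=1-\frac1{3v_1^2}<0 .
\]
So $A$ has exactly one zero on each side of the throat, and this zero is simple.
At infinity $A\sim B_\infty r^2$ and $U\to-3a^2B_\infty>0$, which is de Sitter
behaviour. The two constructions prove the following.

\begin{theorem}\label{T4}
For each of the two types below there are $f,U\in C^\infty(\R)$ such that the
model (\ref{action}) with $\varepsilon=1$ has a smooth, reflection-symmetric
solution (\ref{metric}) on $u\in\R$. The field is bounded, $\dot\varphi>0$, and
the curvature is bounded. The only critical point of $r$ is a non-degenerate
minimum at $u=0$, and $A$ has exactly two zeros $\pm u_h$, both simple.
\begin{itemize}
\item[(a)] Black bounce: $A<0$ for $|u|<u_h$, and both ends are flat with positive
mass.
\item[(b)] Wormhole with de Sitter ends: $A>0$ for $|u|<u_h$, and $\pm u_h$ are
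cosmological horizons.
\end{itemize}
\end{theorem}

Solution (a) has the horizon structure of the Simpson-Visser regular black hole
\cite{SV}. In general relativity that metric is sourced by a phantom scalar field
together with nonlinear electrodynamics \cite{BW}. Here one ordinary scalar field
is the only matter. Solution (b) is an analogue of the de Sitter wormholes with
exotic fluid sources in \cite{BBS}.

\section{Conclusions}

The need for a phantom region, found in \cite{E1,E2} for particular metrics, is a
general property of static, spherically symmetric sEGB wormholes. With an ordinary
scalar field the function $W$ can change sign only from plus to minus, while two
flat or AdS ends require the opposite change. No coupling function or potential
avoids this, and neither does the addition of further ordinary scalar fields or
perfect fluids. In particular, the solutions of \cite{KKK,Ant,Iba} cannot be
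continued regularly to a second flat or AdS region.

The hypotheses on the source and on horizons are both needed. Wormholes exist if
$p_\parallel<p_\perp$ is allowed, and Theorem \ref{T4} gives regular two-ended
solutions with an ordinary field when horizons are present. In these solutions $f$
and $U$ are reconstructed rather than prescribed, and we make no claim about
stability. For the JNW family, the sign obstruction holds precisely outside the
range $1/2\le s<1$.

We have not treated flat ends that violate all of (i)--(iv). At such an end $f$
diverges faster than $r^4$ and $U$ stays above a positive constant, so the field
does not approach a vacuum. Rotating and non-spherical wormholes are also not
covered by our argument.

\end{document}
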